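# Quasi-reductive group schemes over a noetherian base

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In answer to a question of Vilonen, Prasad and Yu proved the following theorem. They took the special fiber to be of finite type, an assumption that Vasiu removed.

**1.1 Theorem** [PY, Theorem 1.2], [V, Theorem 1.2] *Let $\mathcal G$ be an affine flat group scheme over a discrete valuation ring (DVR) with fraction field $K$ and residue field $\kappa$. Suppose that $\mathcal G_K$ is smooth and connected, and that $(\mathcal G_{\bar\kappa})^\circ_{\rm red}$ is a reductive group of dimension $\dim\mathcal G_K$. Then $\mathcal G$ is of finite type, $\mathcal G_K$ is reductive and $\mathcal G_\kappa$ is connected. Moreover, $\mathcal G$ is reductive in each of the following cases:*

(i) *$\operatorname{char}\kappa\ne2$;*

(ii) *$\mathcal G_{\bar K}$ and $(\mathcal G_{\bar\kappa})_{\rm red}$ have isomorphic root data;*

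(iii) *$\mathcal G_{\bar K}$ has no normal subgroup isomorphic to $\mathrm{SO}_{2n+1}$, $n\ge1$.*

In this paper we replace the DVR by an arbitrary noetherian scheme. We also dispense with (i)–(iii), by determining all the group schemes that occur.

Call a group scheme $\mathcal G$ over a noetherian scheme $S$ *quasi-reductive* if

1) $\mathcal G$ is affine and flat over $S$;
2) $\mathcal G_\eta$ is smooth and connected for each generic point $\eta$ of $S$;
3) for each closed point $s$, $(\mathcal G_{\bar s})^\circ_{\rm red}$ is a reductive group, and its dimension is $\dim \mathcal G_\eta$ for each generic point $\eta$ specializing to $s$.

We do not assume that $\mathcal G$ or its closed fibers are of finite type, nor that $S$ is reduced.

Let $R$ be a ring and let $\sigma,\tau\in R$ satisfy $\sigma\tau=2$. Consider triples $f=(L,q,b)$, where $L$ is a free $R$-module of odd rank, $q$ is a quadratic form and $b$ a symmetric bilinear form on $L$, and
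$$q(x+y)-q(x)-q(y)=\tau\, b(x,y),\qquad b(x,x)=\sigma\, q(x).\tag{1}$$
We call $f$ a *mixed form* with parameters $(\sigma,\tau)$ if it is also *regular*: no geometric fiber of $L$ contains a vector $x\neq0$ with $q(x)=0$ and $b(x,\cdot)=0$. We write $\mathrm{SO}(f)$ for the subgroup scheme of $\mathrm{SL}(L)$ preserving $q$ and $b$.

A group scheme is *elementary* if it is isomorphic to a product
$$\mathcal H\times \mathrm{SO}(f_1)\times\dots\times\mathrm{SO}(f_r),$$
where $\mathcal H$ is split reductive and the $f_i$ are mixed forms of rank at least 3, each with its own parameters $(\sigma_i,\tau_i)$. It is *standard* if it is elementary locally for the étale topology.

**1.2 Theorem** *Let $\mathcal G$ be a quasi-reductive group scheme over a noetherian scheme $S$. Then*

(a) *$\mathcal G$ is of finite type over $S$;*

(b) *all its fibers are connected, and its generic fibers are reductive;*

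(c) *$\mathcal G$ is standard.*

*Conversely, a standard group scheme with smooth generic fibers is quasi-reductive.*

**1.3 Corollary** *In Theorem 1.2, the points of $S$ over which $\mathcal G$ is not smooth form a closed subset whose irreducible components all have codimension 1. Thus $\mathcal G$ is reductive as soon as one of (i)–(iii) holds at each point of codimension 1, relative to some generic point specializing to it.*

For finitely presented group schemes the base can be arbitrary, and one smooth fiber suffices.

**1.4 Theorem** *Let $\mathcal G$ be an affine flat group scheme of finite presentation over a connected scheme $S$, such that $(\mathcal G_{\bar s})_{\rm red}$ is connected and reductive for all $s\in S$. If one geometric fiber is smooth, or more generally standard, then $\mathcal G$ is standard.*

We compare these statements with earlier work. Finite generation was known over Dedekind schemes when all fibers are reductive of the same dimension [PY, Proposition 1.5]. Fakhruddin [F] proved a finite generation theorem over a DVR that does not require reductivity. Over higher-dimensional bases, the criteria for $\mathcal G$ to be reductive in [PY, Theorems 6.2 and 6.3] and [GP, Proposition 3.4] assume finite type, and their hypotheses exclude non-smooth fibers.

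The non-smooth groups were classified in [PY, Theorem 8.3] over a henselian DVR $R$ with algebraically closed residue field, provided that they are *good*, meaning that $\mathcal G(R)\to\mathcal G(\kappa)$ is onto. Prasad and Yu ask in [PY, 10.7] for all the quasi-reductive models of $\mathrm{SO}_{2n+1}$, or equivalently for all "potentially good" quadratic lattices. Our last result answers this question.

Let $\pi$ be a uniformizer of such an $R$, and put $e=\operatorname{ord}(2)\le\infty$ and $\pi^\infty=0$. For integers $n\ge1$ and $0\le m\le e$, and for $d$ equal to $\infty$ or to an odd integer with $1\le d<m$, set
$$q_{n,m,d}=x_0^2+\pi^d x_1^2+\pi^m\sum_{i=1}^n x_ix_{-i}.$$
Let $\mathcal G_{n,m,d}$ be the schematic closure in $\mathrm{GL}_{2n+1,R}$ of the special orthogonal $K$-group of this form.

**1.5 Theorem** *Let $R$ be a henselian DVR with algebraically closed residue field. The quasi-reductive $R$-group schemes are exactly the products $\mathcal H\times\prod_i\mathcal G_{n_i,m_i,d_i}$, where $\mathcal H$ is split reductive and satisfies (iii). The isomorphism class of $\mathcal H$ and the triples $(n_i,m_i,d_i)$, up to order, are uniquely determined. In particular, if $e<\infty$, then $\mathrm{SO}_{2n+1}$ has exactly $\lfloor (e+2)^2/4\rfloor$ quasi-reductive models up to isomorphism.*

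Section 2 studies the groups $\mathrm{SO}(f)$. The central step is in Section 3, where a vanishing theorem shows that every flat deformation of an elementary group is elementary. Section 4 algebraizes the resulting formal isomorphisms, and Section 5 shows that standard groups specialize to standard groups. Theorems 1.2 and 1.4 are proved in Section 6. Section 7 shows that the hypotheses are needed; in particular, Theorem 1.2 fails over non-noetherian valuation rings. Theorem 1.5 is proved in Section 8.

Reductive groups have connected fibers, and a split one is a base change of a Chevalley group over $\mathbb Z$. We use freely the fiberwise criterion of flatness [EGA, IV, 11.3.10]. We also use that a representation of an affine flat group scheme over a noetherian ring is the union of its finitely generated subrepresentations [Se, 1.5].

## 2 Mixed forms

Triples satisfying (1) are an instance of quadratic forms with a form parameter, as studied by Bak, Baues and Schlichting (see [Sch]). The relation $\sigma\tau=2$ is that of the Tate–Oort group schemes of order 2 [TO].

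**Split forms** The *split* mixed form $f_n=f_n(\sigma,\tau)$ has basis $e_{-n},\dots,e_n$ and
$$q=x_0^2+\tau\sum_{i=1}^n x_ix_{-i},\qquad b=\sigma x_0y_0+\sum_{i\ne0}x_iy_{-i}.$$
We write $W$ for the span of the $e_i$ with $i\ne0$. An elementary group is *split* if all its forms are split.

**2.1 Lemma** *A mixed form of rank $2n+1$ is split locally for the fppf topology. If $v\in L$ is unimodular and $q(v)=0$, the basis can be chosen with $e_n=v$.*

PROOF. If $n=0$, then $q=ux^2$ with $u$ a unit, and we adjoin $\sqrt u$. Let $n\ge1$. The form $q$ is non-zero on each geometric fiber, since otherwise $b$ would be alternating of odd rank there, contradicting regularity. So the quadric $q=0$ in $\mathbb P(L)$ is faithfully flat over $R$, and a vector $v$ as in the statement exists locally.

By regularity there is a vector $w$ with $b(v,w)=1$. As $b(v,v)=0$, the form $b$ is perfect on $Rv\oplus Rw$, and the orthogonal complement is locally a mixed form of rank $2n-1$. By induction it locally contains a vector $y$ with $q(y)=1$. Adjoin $c$ with $c^2=-q(w)$ and replace $w$ by $w+cy$. Now $q(w)=0$. Take $e_n=v$ and $e_{-n}=w$, and apply the induction hypothesis to the new complement. ∎

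**2.2 Proposition** *For a mixed form $f$, the group $\mathrm{SO}(f)$ is flat with connected fibers, and the stabilizer $\mathrm O(f)$ of $(q,b)$ in $\mathrm{GL}(L)$ is $\mu_2\times\mathrm{SO}(f)$. Let $G=\mathrm{SO}(f_n)$ over a field.*

(i) *If $\tau\ne0$, then $G\simeq\mathrm{SO}_{2n+1}$.*

(ii) *If $\tau=0$, then $G_{\rm red}=\mathrm{Sp}(W)$ is the stabilizer of the linear form $x_0$, and $\operatorname{Lie}G/\operatorname{Lie}G_{\rm red}\simeq W^*$. In particular, $G$ is not smooth.*

PROOF. In case (i), $q$ is non-degenerate and determines $b$, so $G$ is the usual special orthogonal group [C, Appendix C].

In case (ii), the characteristic is 2 and $q=x_0^2$. A point of $G$ with values in a reduced ring therefore fixes $x_0$. Any point fixing $x_0$ preserves $W$ and its orthogonal line, hence fixes $e_0$ and lies in $\mathrm{Sp}(W)$. The map $\xi\mapsto x_0\circ\xi|_W$ from $\operatorname{Lie}G$ to $W^*$ has kernel $\operatorname{Lie}\mathrm{Sp}(W)$. It is onto: given $\gamma\in W^*$, set $\xi w=\gamma(w)e_0$ for $w\in W$, and define $\xi e_0\in W$ by $b(\xi e_0,w)=\sigma\gamma(w)$.

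For the remaining assertions we may assume, by Lemma 2.1, that $f$ is split and $R=\mathbb Z[\sigma,\tau]/(\sigma\tau-2)$. The pairs $(q,b)$ satisfying (1) form an affine space over $R$, with coordinates $q(e_i)$ and $b(e_i,e_j)$, $i<j$. The regular ones form an open subscheme $Q$. By Lemma 2.1, $\mathrm{GL}(L)$ is transitive on the geometric fibers of $Q$, which are smooth. The orbit map $\mathrm{GL}(L)\to Q$ is thus flat on fibers, hence flat, and so $\mathrm O(f)$ is flat.

The identity $\det^2=1$ holds on $\mathrm O(f)$ after inverting 2, hence holds by flatness. As the rank is odd, $\mathrm O(f)=\mu_2\times\mathrm{SO}(f)$, and $\mathrm{SO}(f)$ is flat. ∎

This proves the converse assertion of Theorem 1.2.

**2.3 Lemma** *Let $G$ be an elementary group over an algebraically closed field. Every closed subgroup scheme $M\supset G_{\rm red}$ is obtained from $G$ by replacing some of the non-smooth factors by their reduced subgroups.*

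PROOF. We may assume that the characteristic is 2. On a non-smooth factor we have $(x_0\circ g)^2=x_0^2$. So the relative Frobenius $F$ maps $G$ into $(G_{\rm red})^{(2)}$. It maps $G_{\rm red}$ faithfully flatly onto that group, so $M=G_{\rm red}\cdot\ker(F|_M)$ as fppf sheaves.

A subgroup of height one is determined by its Lie algebra. Hence $M$ is determined by the $G_{\rm red}$-submodule $\operatorname{Lie}M/\operatorname{Lie}G_{\rm red}$ of $\bigoplus W_i^*$, the sum being over the non-smooth factors. The $W_i^*$ are simple and pairwise non-isomorphic, so this submodule is the sum of some of them. ∎

**2.4 The big cell** We follow the method of [CGP, 2.1]. Let $T\subset\mathrm{SO}(f_n)$ be the diagonal subgroup; it is a torus, which fixes $e_0$ and scales $e_{\pm i}$ by $z_i^{\pm1}$. A cocharacter $\lambda$ of $T$ grades $L$. Let $Z\subset \mathrm{SO}(f_n)$ be the subgroup preserving degrees, and let $U^+$ (resp. $U^-$) consist of those $g$ for which $g-1$ strictly raises (resp. lowers) degrees. Then
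$$U^-\times Z\times U^+\longrightarrow\mathrm{SO}(f_n)$$
is an open immersion.

Indeed, the corresponding statement holds in $\mathrm{GL}(L)$. Suppose that a product $u^-zu^+$ in $\mathrm{GL}(L)$ fixes $v=(q,b)$, a vector of degree 0. In the equation $zu^+v=(u^-)^{-1}v$, the left side is $zv$ plus terms of positive degree, and the right side is $v$ plus terms of negative degree. Hence all three factors fix $v$.

If the $e_i$ have distinct degrees, then $Z=T$. Taking products, we obtain in every split elementary group a split torus $T$ and an affine open subscheme $\Omega=U^-\times T\times U^+$. Each of the algebras $R[U^\pm]$ is generated by finitely many eigenvectors for conjugation by $T$, with weights in an open half-space. *Its weight spaces are therefore finite $R$-modules.*

**2.5 Lemma** *Let $(R,\mathfrak m)$ be a noetherian local ring and $\mathcal G$ an affine flat $R$-group scheme of finite type with connected fibers. If $Y\subset\mathcal G$ is an affine open subscheme containing the identity section, then $\bigcap_j\mathfrak m^jR[Y]=0$.*

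PROOF. By Krull's theorem, an element of the intersection vanishes on an open set containing the closed fiber of $Y$. This open set contains the identity section, hence the generic point of every fiber. The fibers have no embedded points, by homogeneity. By flatness, the open set contains all the associated points of $Y$. ∎

## 3 Deformations

We write $S^2L^*$ for the module of quadratic forms on $L$. The next proof adapts the weight argument of Cline, Parshall, Scott and van der Kallen for reductive groups (see [J, II.4.13]). A quadric, possibly a double hyperplane, takes the place of the flag variety.

**3.1 Proposition** *Let $G$ be an elementary group over a field $k$. Then $H^i(G,k)=0$ for $i>0$. If $\mathrm{SO}(L,q,b)$ is one of its factors, then the $G$-modules*
$$\operatorname{End}(L),\qquad L^*\otimes L^*,\qquad S^2L^*$$
*have no higher cohomology, and their invariants are the lines spanned by $\mathrm{id}$, $b$ and $q$ respectively.*

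PROOF. For a reductive group the trivial module has no higher cohomology [J, II.4.11]. By the Künneth formula and extension of scalars, we may therefore assume that $G=G_n:=\mathrm{SO}(f_n)$.

In 2.4, give $e_{\pm n}$ degree $\pm1$ and the other basis vectors degree 0. Then $Z=\lambda(\mathbb G_m)\times G_{n-1}$. An element stabilizing the line $ke_n$ also stabilizes its orthogonal, so the stabilizer of this line is $P=Z\ltimes U^+$. Let $\chi$ be the character of $P$ on the line.

By Lemma 2.1 and Proposition 2.2, the fppf quotient $G/P$ is the quadric $X=\{q=0\}\subset\mathbb P^{2n}$. For $m\ge0$, the sequence
$$0\to\mathcal O(m-2)\to\mathcal O(m)\to\mathcal O_X(m)\to0$$
shows that $\mathcal O_X(m)$ has no higher cohomology. Its space of sections is $k$, $L^*$, $S^2L^*/kq$ for $m=0,1,2$. By [J, I.4.5, I.4.8, I.5.12], every $G$-module $N$ satisfies
$$H^i\big(G,N\otimes H^0(X,\mathcal O_X(m))\big)=H^i(P,N\otimes\chi^{-m}).\tag{2}$$

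Let $M$ be a $P$-module concentrated in degrees $\le0$, with degree 0 part $M_0$. The algebra $k[U^+]$ is concentrated in degrees $\le 0$, and its degree 0 part is $k$. So the degree 0 part of the Hochschild complex $M\otimes k[U^+]^{\otimes\bullet}$ is the Hochschild complex of the trivial group with coefficients in $M_0$. The Hochschild–Serre spectral sequence gives
$$H^i(P,M)=H^i(G_{n-1},M_0).\tag{3}$$

We apply (2) and (3) three times.

- For $N=k$ and $m=0$ we get $H^*(G_n,k)=H^*(G_{n-1},k)$. Since $G_0$ is trivial, this is $k$ in degree 0.
- For $N=L$ or $L^*$ and $m=1$, the module $M_0$ is a trivial line. So $L\otimes L^*$ and $L^*\otimes L^*$ also have cohomology $k$ in degree 0.
- For $N=k$ and $m=2$ we have $M_0=0$. So $S^2L^*/kq$ has no cohomology at all, which gives the assertion on $S^2L^*$. ∎

**3.2 Two observations** (a) Let $\mathcal G$ be an affine flat group scheme over an artinian local ring, with elementary closed fiber $G$. A character of $\mathcal G$ that is trivial on $G$ is trivial. This follows by induction on the length of the ring, because $\operatorname{Hom}(G,\mathbb G_a)=H^1(G,k)=0$.

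(b) Let a group scheme act on a finite free module $L$. Suppose that the invariant quadratic forms and the invariant bilinear forms are free modules of rank one, with bases $q$ and $b$. Then (1) holds for unique $\sigma$ and $\tau$, since its left sides are invariant. Putting $x=y$ gives $2q=\sigma\tau q$, so $\sigma\tau=2$. Polarizing the second identity gives $b(x,y)+b(y,x)=2b(x,y)$, so $b$ is symmetric.

**3.3 Lemma** *Let $G$ be an affine group scheme over a separably closed field $k$. If $G_{\bar k}$ is standard, then $G$ is elementary.*

PROOF. The group $G$ is of finite type and becomes elementary over a finite purely inseparable extension $k'$. The ring $k''=k'\otimes_kk'$ is artinian local with residue field $k'$.

Let $L'$ underlie one of the forms of $G_{k'}$, and let $M$ be $L'$ viewed as a representation of $G$ over $k$. Filtering $M\otimes_kk'$ by the powers of the maximal ideal of $k''$ exhibits it as an iterated extension of copies of $L'$. By Proposition 3.1 it is a direct sum of such copies, and its endomorphism algebra is a matrix algebra over $k'$. So $\operatorname{End}_G(M)$ is central simple over $k$, hence split. A primitive idempotent cuts out a representation $L$ of $G$ with $L\otimes k'\simeq L'$.

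Invariants commute with field extension, so 3.2(b) makes $L$ a mixed form. Doing this for every factor gives a homomorphism $\rho:G\to\prod\mathrm{SO}(f_i)$ that becomes the projection over $k'$. Its kernel $H$ is reductive, and is split because $k$ is separably closed.

It remains to descend the other projection $r:G_{k'}\to H_{k'}$. Let $r_1,r_2$ be its two pull-backs to $k''$. Both are the identity on $H$. The group $\ker r_1$ centralizes $H$, so $r_2$ maps it into the center of $H$, hence into a split torus. This map is trivial on the closed fiber, so it is trivial by 3.2(a). Thus $r_1=r_2$, and $r$ descends. ∎

**3.4 Proposition** *Let $(R,\mathfrak m,k)$ be a complete noetherian local ring, and let a subscript $j$ denote reduction modulo $\mathfrak m^{j+1}$. Let $\mathcal G$ be an affine flat $R$-group scheme with $\mathcal G_0$ elementary. Then there are an elementary $R$-group $\mathcal G'$ and compatible isomorphisms $\mathcal G'_j\simeq\mathcal G_j$ for all $j$.*

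PROOF. Write $\mathcal G_0=H\times\prod\mathrm{SO}(f_{i,0})$. Each $\mathcal G_j$ is of finite type, as $\mathcal G_0$ is. If $\mathcal X$ is a smooth $R_{j+1}$-group, the obstruction to lifting a homomorphism $\mathcal G_j\to\mathcal X_j$ to $\mathcal G_{j+1}$ lies in
$$H^2(\mathcal G_0,\operatorname{Lie}\mathcal X_0)\otimes\mathfrak m^{j+1}/\mathfrak m^{j+2},$$
and it is compatible with restriction to flat subgroups [SGA3, Exp. III, §2].

*The orthogonal factors.* Fix $i$, and let $L$ be a free $R$-module lifting the space of $f_{i,0}$. Since $H^2(\mathcal G_0,\operatorname{End}L_0)=0$, the action on $L_0$ lifts to compatible actions of $\mathcal G_j$ on $L_j$. They have determinant 1 by 3.2(a).

Let $E$ be $S^2L^*$ or $L^*\otimes L^*$. Then $H^1(\mathcal G_0,E_0)=0$ and $H^0(\mathcal G_0,E_0)$ is a line. Hence the transition maps between the modules $H^0(\mathcal G_j,E_j)$ are onto, and $H^0(\mathcal G_j,E_j)$ has the same length as $R_j$. A lift of a generator of $H^0(\mathcal G_0,E_0)$ is unimodular, so it is a basis.

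By 3.2(b) and passage to the limit, $f_{i,0}$ lifts to a triple $f_i$ over $R$ that satisfies (1) and whose reductions are invariant. It is regular, as regularity is an open condition. We obtain compatible homomorphisms
$$\rho_j:\mathcal G_j\to\prod_i\mathrm{SO}(f_i)_j.$$

*The reductive factor.* By the fiberwise criterion, $\rho_j$ is flat. Its kernel $\mathcal H_j$ is therefore flat with closed fiber $H$, hence reductive. Schemes of isomorphisms between reductive groups are smooth [SGA3, Exp. XXIV, §1], so the $\mathcal H_j$ can be compatibly identified with the reductions of a split reductive $R$-group $\mathcal H$.

We construct compatible homomorphisms $r_j:\mathcal G_j\to\mathcal H_j$ that are the identity on $\mathcal H_j$, starting from the projection $r_0$. By the Künneth formula and Proposition 3.1, restriction
$$H^2(\mathcal G_0,\operatorname{Lie}H)\to H^2(H,\operatorname{Lie}H)$$
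is bijective. It kills the obstruction to lifting $r_j$, since the identity of $\mathcal H_j$ lifts. So $r_j$ has a lift $r$. The restriction of $r$ to $\mathcal H_{j+1}$ is an automorphism reducing to the identity, and we compose $r$ with its inverse to get $r_{j+1}$.

Put $\mathcal G'=\mathcal H\times\prod\mathrm{SO}(f_i)$. Then $(r_j,\rho_j):\mathcal G_j\to\mathcal G'_j$ is a morphism of flat affine $R_j$-schemes that is an isomorphism on closed fibers. It is therefore an isomorphism. ∎

## 4 Algebraization

For homomorphisms out of reductive groups, the questions of this section belong to the theory of Hom schemes; see [Co] and [R, 3.1]. We need a source that may be non-smooth and a target that may not be of finite type. The Cartan decomposition is used below much as in [V, Lemma 2.6].

**4.1 Lemma** *Let $R$ be a noetherian local ring and $\phi:\mathcal G'\to\mathcal G$ a homomorphism from a split elementary $R$-group to an affine $R$-group scheme. If $\phi$ is a closed immersion on the closed fiber, it is a closed immersion.*

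PROOF. Let $V$ be an $R$-algebra that is a complete DVR, with fraction field $K$, and in which all the $\tau_i$ are squares. We first show that
$$\mathcal G'(K)=\mathcal G'(V)\,T(K)\,\mathcal G'(V).\tag{4}$$
For a split reductive group this is the Cartan decomposition. For a factor $\mathrm{SO}(f_n)$ with $\tau=0$ in $V$, it is the Cartan decomposition of $\mathrm{Sp}(W)$.

Suppose that $\tau=u^2\ne0$ in $V$. On the lattice $W\oplus Vue_0$, the pair $(q/\tau,b)$ is $f_n(2,1)$. Its group $\mathcal C$ is split reductive, with the same generic fiber and the same diagonal torus. For $g\in\mathcal C(V)$ and $w\in W$ we have $b(gue_0,w)=b(ue_0,g^{-1}w)\in 2V$. As $u$ divides 2, it follows that $ge_0\in W\oplus Ve_0$. So $\mathcal C(V)\subset\mathrm{SO}(f_n)(V)$, and (4) follows from the Cartan decomposition of $\mathcal C$.

Let $B$ be the image of $R[\mathcal G]$ in $R[\mathcal G']$. It is a subrepresentation for the action of $\mathcal G'\times\mathcal G'$ by translations. Its image in $R[T]$ is the sum of its weight spaces and is everything modulo the maximal ideal, so this image is $R[T]$. Choose a finitely generated subrepresentation $M\subset B$ whose image generates the algebra $R[T]$, and let $B'$ be the subalgebra generated by $M$.

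We check the valuative criterion of properness for $\mathcal G'\to\operatorname{Spec}B'$, for which DVRs suffice [EGA, II, 7.3.8]. Let $g\in\mathcal G'(K)$ be a point at which all elements of $M$ take values in $V$. After enlarging $V$, write $g=g_1zg_2$ as in (4). Since $M$ is stable under translations, its elements take integral values at $z$. Hence $z\in T(V)$ and $g\in\mathcal G'(V)$.

Thus $R[\mathcal G']$ is finite over $B'$, and $\phi$ is finite. Its kernel is finite over $R$ with trivial closed fiber, so it is trivial by Nakayama's lemma. A finite monomorphism is a closed immersion. ∎

**4.2 Proposition** *Let $(R,\mathfrak m)$ be a complete noetherian local ring with separably closed residue field. An affine flat $R$-group scheme $\mathcal G$ with standard geometric closed fiber has an elementary closed subgroup with the same closed fiber.*

PROOF. Lemma 3.3 and Proposition 3.4 give an elementary group $\mathcal G'$ and compatible isomorphisms $\phi_j:\mathcal G'_j\to\mathcal G_j$. Let $A$ and $A'$ be the affine rings of $\mathcal G$ and $\mathcal G'$. The $\phi_j$ define a map $\theta$ from $A$ to the $\mathfrak m$-adic completion of $A'$, which contains $A'$ by Lemma 2.5. We must show that $\theta(A)=A'$. The resulting closed immersion is then a homomorphism, by Lemma 2.5 for $\mathcal G'\times\mathcal G'$.

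The equality $\theta(A)=A'$ can be checked after a finite free local extension of $R$. By Lemma 2.1 and [EGA, IV, 17.16.2 and 18.5.11], we may thus assume that $\mathcal G'$ is split. By Lemma 4.1, it is now enough to show that the $\phi_j$ come from a morphism $\mathcal G'\to\mathcal G$.

*The torus.* Any $a\in A$ lies in a finitely generated subrepresentation $M$ of the right regular representation. Through $\phi_j$, the torus $T_j$ acts on $M_j$. By Nakayama's lemma, its weights are those of $T_0$ on $M_0$. So the restrictions of $a$ to the $T_j$ involve a fixed finite set of characters, and they come from an element of $R[T]$. This gives a homomorphism $T\to\mathcal G$.

*The unipotent parts.* Conjugation by $T$ now decomposes $A$ into weight spaces $A_\mu$. Restriction to the $U_j^\pm$ maps $A_\mu$ into $\varprojlim_j R[U^\pm]_\mu\otimes R_j$. This limit is $R[U^\pm]_\mu$, because that module is finite (2.4). So we get morphisms $U^\pm\to\mathcal G$.

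*Descent.* Multiplying these morphisms gives $\psi:\Omega\times\Omega\to\mathcal G$, whose reductions are $(x,y)\mapsto\phi_j(xy)$. The multiplication $\Omega\times\Omega\to\mathcal G'$ is flat, and it is onto because the fibers of $\mathcal G'$ are irreducible. The fiber product
$$Y=(\Omega\times\Omega)\times_{\mathcal G'}(\Omega\times\Omega)$$
is an affine open subscheme of $\mathcal G'^3$ containing the identity. The two pull-backs of $\psi$ to $Y$ agree modulo every power of $\mathfrak m$, so they agree by Lemma 2.5. Hence $\psi$ descends to the required morphism. ∎

Whether a geometric fiber is standard does not depend on the algebraically closed field used. Indeed, an isomorphism with an elementary group is defined over a finitely generated algebra, and can be specialized.

**4.3 Proposition** *Let $\mathcal G$ be an affine flat group scheme of finite presentation over a scheme $S$. If $\mathcal G_{\bar s}$ is standard, then $\mathcal G$ has an elementary open subgroup over some étale neighborhood of $s$.*

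PROOF. By noetherian approximation we may assume that $S$ is of finite type over $\mathbb Z$. Let $R$ be the completion of the strict henselization $\mathcal O^{\rm sh}_{S,s}$. Let $\mathcal G'\subset\mathcal G_R$ be given by Proposition 4.2, and let $J$ be its ideal.

Since $\mathcal G'$ is flat, $J=\mathfrak mJ$. As $J$ is finitely generated, it vanishes near the closed fiber, hence near the identity section. So each fiber of $\mathcal G'$ is an open subgroup of the corresponding fiber of $\mathcal G_R$. By the fiberwise criterion, $\mathcal G'\to\mathcal G_R$ is flat, hence an open immersion.

The forms defining $\mathcal G'$, together with this open immersion of group schemes, are defined over a finitely generated $\mathcal O^{\rm sh}_{S,s}$-subalgebra of $R$. By Artin–Popescu approximation [St, Tag 07QY], that subalgebra has a homomorphism to $\mathcal O^{\rm sh}_{S,s}$. So such data exist over $\mathcal O^{\rm sh}_{S,s}$, and therefore over an étale neighborhood. ∎

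## 5 Specialization

In this section $R$ is a DVR with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. Besides Theorem 1.1, we use the following results of [V, Theorems 1.1 and 1.2]; see also [PY, 1.3, 3.4, 4.3].

**(A)** If $\mathcal G$ is quasi-reductive over $R$, then after an extension of DVRs there are a split reductive group $\mathcal C$ and a finite surjective homomorphism $\mathcal C\to\mathcal G$ that is an isomorphism on generic fibers.

**(B)** Let $\mathcal C$ be reductive over $R$. A homomorphism from $\mathcal C$ to an affine flat $R$-group that is a closed immersion on generic fibers is finite. It is a closed immersion if $\mathcal C$ satisfies condition (iii) of Theorem 1.1.

The generic fiber in the next statement need not be smooth.

**5.1 Proposition** *Let $\mathcal G$ be an affine flat $R$-group scheme of finite type. Suppose that $\mathcal G_{\bar K}$ is standard and that $(\mathcal G_{\bar\kappa})^\circ_{\rm red}$ is reductive. Then $\mathcal G$ becomes split elementary after an extension of DVRs. In particular, $\mathcal G_{\bar\kappa}$ is standard.*

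PROOF. After extending $R$, we may assume that $\kappa$ is algebraically closed and that $\mathcal G_K=H\times\prod\mathrm{SO}(f_i)$ is split. A normal subgroup $\mathrm{SO}_{2n+1}$ of a reductive group is adjoint, hence a direct factor. So we may also assume that $H$ satisfies (iii).

The closure of $(\mathcal G_K)_{\rm red}$ has the same underlying space as $\mathcal G$. Its two fibers have the same dimension by flatness, so it is quasi-reductive. After a further extension, (A) gives a finite surjection $\mathcal C\to\mathcal G$, where $\mathcal C$ is a split reductive model of $(\mathcal G_K)_{\rm red}$. In particular, $\mathcal G_\kappa$ is connected.

Any two split reductive models are conjugate under the $K$-points of the adjoint group. Hence $\mathcal C=\mathcal H\times\prod\mathcal C_i$. For the same reason, after rescaling the forms and changing bases, each factor is of one of two kinds:

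- $f_i=f_n(2,1)$, and $\mathcal C_i$ is the group of this form over $R$;
- $f_i=f_n(\sigma,0)$ with $\sigma\in K$, and $\mathcal C_i=\mathrm{Sp}(W)$.

Here $W=\bigoplus_{l\ne0}Re_l$.

*Extending the projections.* Fix $i$, and put $A=R[\mathcal G]$. Let $g_{jl}\in A[1/\pi]$ be the matrix coefficients on the space of $f_i$, so that $ge_l=\sum_jg_{jl}e_j$. The group $\mathcal G$ stabilizes a lattice in this space. The lattice is stable under the diagonal torus of $\mathcal C_i$ and its normalizer, so up to homothety it is $W\oplus R\pi^{-c}e_0$. Its stability means that, for $j,l\ne0$, the functions
$$g_{jl},\qquad g_{00},\qquad \pi^cg_{0l},\qquad \pi^{-c}g_{j0}$$
lie in $A$.

The $g_{0l}$ with $l\neq0$ are not all zero. By Lemma 2.5 there is a least $c$ for which all the $\pi^cg_{0l}$ lie in $A$. We take this $c$; the corresponding lattice is still stable. For a factor of the first kind, $c\ge0$, since the $g_{0l}$ do not all vanish on the special fiber of $\mathcal C_i$.

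Replace $e_0$ by $\pi^{-c}e_0$ and $q$ by $\pi^{2c}q$. The form is again split, with new parameters $(\sigma,\tau)$, where $\tau\in\{\pi^{2c},0\}$ lies in $R$. All matrix coefficients now lie in $A$, and
$$g_{0l}\notin\pi A\quad\text{for some }l\ne0.\tag{5}$$
The identity $b(ge_0,e_l)=b(e_0,g^{-1}e_l)$ reads $g_{-l,0}=\sigma\,(g^{-1})_{0l}$. Together with (5), it forces $\sigma\in R$. So $f_i$ is now a split mixed form over $R$, and the $i$-th projection extends to $\mathcal G\to\mathrm{SO}(f_i)$.

Next choose a faithful representation of $H$ and a $\mathcal G$-stable lattice $N$ in it. By (B), the composite $\mathcal H\to\mathcal G\to\mathrm{GL}(N)$ is a closed immersion. As $\mathcal G$ is flat, $\mathcal G\to\mathrm{GL}(N)$ factors through $\mathcal H$. Altogether, we have a homomorphism
$$\psi:\mathcal G\to\mathcal G':=\mathcal H\times\prod\mathrm{SO}(f_i)$$
that is an isomorphism on generic fibers.

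*The special fiber.* The composite $\mathcal C_\kappa\to\mathcal G'_\kappa$ is a closed immersion on a maximal torus, so its kernel is finite. By dimension, the schematic image of $\psi_\kappa$ contains $(\mathcal G'_\kappa)_{\rm red}$. By (5), it does not project into the reduced subgroup of any non-smooth factor. By Lemma 2.3, it is all of $\mathcal G'_\kappa$.

Thus $R[\mathcal G']\to A$ is injective modulo $\pi$ and bijective after inverting $\pi$. Both modules are torsion-free, so the map is bijective. ∎

## 6 Proofs of Theorems 1.2 and 1.4

**6.1 Lemma** *Let $u:M\to N$ be a map of flat modules over a noetherian ring $R$. If $u\otimes\kappa(\mathfrak p)$ is bijective for all primes $\mathfrak p$ of height at most 1, then $u$ is bijective.*

PROOF. Suppose first that $u\otimes\kappa(\mathfrak p)$ is bijective for every prime. The modules $E$ for which $u\otimes E$ is bijective form a class that is stable under filtered colimits and has the two-out-of-three property in short exact sequences. Suppose $\mathfrak p$ is maximal among the primes for which $R/\mathfrak p$ is not in the class. Then the class contains every torsion $R/\mathfrak p$-module, hence both $\kappa(\mathfrak p)$ and $\kappa(\mathfrak p)/(R/\mathfrak p)$, a contradiction. So it contains every $R/\mathfrak p$, and therefore $R$.

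In general, localize at a prime that is minimal among those where the fiber of $u$ is not bijective. Then $R$ is local of dimension at least 2, and $u$ is bijective on the punctured spectrum by the first paragraph. Let $R'$ be the normalization of an irreducible component of $\operatorname{Spec}\hat R$ of maximal dimension. It is a normal noetherian local domain of dimension at least 2, whose punctured spectrum maps to that of $R$. A flat $R'$-module equals its module of sections over the punctured spectrum, since this holds for $R'$. So $u\otimes R'$ is bijective. Hence so is the closed fiber of $u$, a contradiction. ∎

**6.2 Proof of Theorem 1.2** *The closed fibers are standard.* Let $s$ be a closed point. If $s$ is also generic, then $\mathcal G_s$ is reductive. Otherwise choose a DVR over $S$ whose closed point maps to $s$ and whose generic point maps to a generic point of $S$ [EGA, II, 7.1.9]. Over this DVR, Theorem 1.1 shows that $\mathcal G$ is of finite type with reductive generic fiber. By Proposition 5.1, $\mathcal G_{\bar s}$ is standard.

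*The local rings.* Let $R$ be the completion of $\mathcal O^{\rm sh}_{S,s}$, and let $\mathcal G'\subset\mathcal G_R$ be given by Proposition 4.2. Its ideal $J$ is $R$-flat and commutes with base change, since $\mathcal G_R$ and $\mathcal G'$ are flat.

A generic point $\xi$ of $\operatorname{Spec}R$ lies over a generic point of $S$ specializing to $s$. So $\mathcal G_\xi$ is smooth and connected, of the same dimension as its closed subgroup $\mathcal G'_\xi$. Hence $J\otimes\kappa(\xi)=0$. By flatness, $J\otimes R_{\rm red}$ embeds in $\prod_\xi J\otimes\kappa(\xi)=0$. The nilradical is nilpotent, so $J=0$.

By faithfully flat descent, $\mathcal G$ is of finite type over $\mathcal O_{S,s}$, with standard geometric fibers of constant dimension. Every point specializes to a closed point, so this holds for all $s\in S$. This proves (b).

*Spreading out.* Fix $s$. After shrinking $S$ around $s$, there are an affine flat group scheme $\mathcal G^1$ of finite type and a homomorphism $\psi:\mathcal G\to\mathcal G^1$ that is an isomorphism over $\mathcal O_{S,s}$. Shrinking further, we may assume that $\mathcal G^1$ has connected fibers [EGA, IV, 9.7.7], and then that it is standard, by Proposition 4.3.

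Let $D\subset S$ be the closed set over which $\mathcal G^1$ is not smooth. Shrink once more, so that $S$ is affine and all irreducible components of $S$ and of $D$ contain $s$. We claim that $\psi$ is now an isomorphism, which will prove (a) and (c). By Lemma 6.1, it suffices to consider the fiber at a point $x$ with $\dim\mathcal O_{S,x}\le1$.

If $x$ is generic, it specializes to $s$, so $\psi_x$ is an isomorphism. In particular, $D$ contains no generic point of $S$. If $x\in D$, then $x$ is consequently a generic point of $D$, so it also specializes to $s$.

In the remaining case, $x\notin D$ has codimension 1. Choose a DVR $V$ over $S$ that joins a generic point to $x$. Then $\mathcal G_V$ is quasi-reductive and $\mathcal G^1_V$ is reductive. After extending $V$, (A) gives homomorphisms
$$\mathcal C\to\mathcal G_V\to\mathcal G^1_V$$
that are isomorphisms on generic fibers. The composite is finite by (B) and is birational with normal target, so it is an isomorphism. The inclusions $V[\mathcal G^1]\subset V[\mathcal G]\subset V[\mathcal C]$ are therefore equalities, and $\psi_x$ is an isomorphism. ∎

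**6.3 Proof of Corollary 1.3** By Theorem 1.2 and Proposition 2.2, the non-smooth locus is, étale locally, the zero set of the function $\prod\tau_i$. It contains no generic point of $S$, so Krull's principal ideal theorem gives the first assertion. For the second, apply Theorem 1.1 to a DVR joining the given generic point to the given point of codimension 1. ∎

**6.4 Proof of Theorem 1.4** Let $\Sigma$ be the non-empty set of points with standard geometric fiber. The fibers are connected, so Proposition 4.3 shows that $\Sigma$ is open and that $\mathcal G$ is standard over it. It remains to prove that $\Sigma$ is closed, and for this we may assume that $S$ is affine.

Descend $\mathcal G$ to an affine flat group scheme $\mathcal G^0$ of finite type over an affine scheme $S_0$ of finite type over $\mathbb Z$. The points of $S_0$ having an étale neighborhood over which $\mathcal G^0$ has an elementary open subgroup form an open set. Its inverse image is $\Sigma$, so $\Sigma$ is quasi-compact.

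Let $x\in\Sigma$ specialize to $y$. Their images in $S_0$ either coincide or are joined by a DVR. In the second case, Proposition 5.1 applies to the pull-back of $\mathcal G^0$. In both cases $y\in\Sigma$. A quasi-compact open subset of an affine scheme that is stable under specialization is closed [St, Tag 00HY]. ∎

## 7 Examples

**7.1 Non-smooth groups** The good models of [PY, 9.2] are the groups $\mathrm{SO}(f_n)$ with $\tau=\pi^{2c}$. Mixed forms with $(\sigma,\tau)=(1,2)$ are the unimodular symmetric bilinear forms of odd rank. The fixed group of the pinned involution of $\mathrm{SL}_{2n+1,\mathbb Z}$, studied in [ALRR], is of this kind.

Over the regular two-dimensional ring $\mathbb Z[\sigma,\tau]/(\sigma\tau-2)$, the group $\mathrm{SO}(f_n)$ is quasi-reductive. The locus $2=0$ has two components, and the non-smooth locus is exactly one of them.

**7.2 Non-noetherian bases** Let $V$ be a non-discrete valuation ring of rank one, with maximal ideal $\mathfrak m$. Since $\mathfrak m\otimes_V\mathfrak m=\mathfrak m$, the ring
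$$A=V[z^{\pm2}]\oplus\mathfrak m\,z\,V[z^{\pm2}]$$
is a flat Hopf subalgebra of $V[z^{\pm1}]$. Its fibers are $K[z^{\pm1}]$ and $\kappa[z^{\pm2}]$, so both fibers of $\operatorname{Spec}A$ are $\mathbb G_m$. But $A$ is not finitely generated, because $\mathfrak m$ is not. Thus Theorem 1.2 fails over $V$, whatever the characteristic.

**7.3 The hypotheses on the fibers** Each of them is needed for Theorem 1.2(a).

- *Connectedness.* The subgroup $\operatorname{Spec}\mathbb Z\sqcup\operatorname{Spec}\mathbb Q$ of the constant group $\mathbb Z/2$ over $\mathbb Z$ has smooth generic fiber and trivial closed fibers.
- *Smoothness.* Over a DVR of characteristic $p$, the inverse limit of $\alpha_p$ under multiplication by $\pi$ has generic fiber $\alpha_p$ and trivial special fiber [F]. This also shows that Theorem 1.4 needs finite presentation.
- *Reductivity.* All fibers of $\operatorname{Spec}\mathbb Z[x/2,x/3,x/5,\dots]$ are $\mathbb G_a$. This example is quoted in [F] from Onoda.
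- *Equality of dimensions.* See [PY, §7].

None of these group schemes is of finite type.

## 8 The classification over a discrete valuation ring

Two mixed forms $(L,q,b)$ and $(L',q',b')$ are *similar* if some isomorphism $L\to L'$ pulls back $q'$ and $b'$ to unit multiples of $q$ and $b$.

**8.1 Proposition** *Let $f$ and $f'$ be mixed forms of rank at least 3 over a noetherian local ring $R$. Then $\mathrm{SO}(f)\simeq\mathrm{SO}(f')$ if and only if $f$ and $f'$ are similar.*

PROOF. Similar forms clearly have isomorphic groups. Conversely, use an isomorphism $\alpha$ to let $\mathcal G=\mathrm{SO}(f)$ act on both $L$ and $L'$. We first show that these representations are isomorphic.

Suppose that $R$ is an algebraically closed field. The reduced groups are both $\mathrm{SO}_{2n+1}$ or both $\mathrm{Sp}_{2n}$, and all their automorphisms are inner. So we may assume that $\alpha$ matches the diagonal tori, with their coordinates. The group $P$ in the proof of Proposition 3.1 consists of those $g$ for which $\lambda(z)g\lambda(z)^{-1}$ extends to $z=0$. Hence $\alpha(P)=P'$. By 2.4, $P$ has a dense open subscheme that is a product of $T$ and of subgroups on which every $T$-invariant function is constant. So a character of $P$ is determined by its restriction to $T$, and $\chi'\circ\alpha=\chi$. Thus $L^*=\operatorname{ind}_P^{\mathcal G}\chi^{-1}\simeq L'^*$.

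If $R$ is complete with algebraically closed residue field, this isomorphism lifts compatibly modulo all powers of $\mathfrak m$, by the vanishing of $H^1$ in Proposition 3.1. The limit is equivariant by Lemma 2.5.

In general, $R$ has a flat local extension of that kind, and $\operatorname{Hom}_{\mathcal G}(L,L')$ commutes with flat base change. So some equivariant map $L\to L'$ is non-zero modulo $\mathfrak m$. By the computation of invariants in Proposition 3.1, it is an isomorphism.

Finally, the free modules $S^2L^*/Rq$ and $(L^*\otimes L^*)/Rb$ have no non-zero invariants modulo $\mathfrak m$, by Proposition 3.1. By Krull's theorem they have none over $R$. So $q'$ and $b'$ are multiples of $q$ and $b$. The factors are units, since $q'$ and $b'$ are non-zero modulo $\mathfrak m$. ∎

From now on, $R$ is a henselian DVR with algebraically closed residue field. Dividing the polar form of $q_{n,m,d}$ by $\pi^m$ gives a mixed form $f_{n,m,d}$ with $\tau=\pi^m$; it is regular because it is split modulo $\pi$. By flatness, $\mathrm{SO}(f_{n,m,d})=\mathcal G_{n,m,d}$.

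**8.2 Proposition** *Every mixed form over $R$ of rank $2n+1\ge3$ with $\tau\ne0$ is similar to exactly one $f_{n,m,d}$.*

PROOF. *Existence.* Rescale $b$ so that $\tau=\pi^m$. Then $m\le e$, as $\tau$ divides 2.

The completion of $K$ is a $C_1$ field by Lang's theorem. Since $R$ is henselian, a smooth projective $K$-variety with a point over the completion has a $K$-point [BLR, 3.6, Corollary 10]. So non-degenerate quadratic forms of rank at least 3 over $K$ are isotropic. Splitting off hyperbolic planes and intersecting with $L$, we find a direct summand $N\subset L$ of rank $n$ on which $q$ and $b$ vanish.

By regularity, $b$ maps $L$ onto $N^*$. Write the kernel as $N^\perp=N\oplus Re_0$. Then $q(e_0)$ is a unit. Otherwise $q$ and $b$ would vanish on $N^\perp\otimes\kappa$, which has dimension $n+1$ and codimension $n$, and some non-zero vector in it would be orthogonal to everything. Scale $q$ and $b$ by the same unit so that $q(e_0)=1$. Choose $e_1,\dots,e_n$ lifting a basis of $L/N^\perp$.

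Modulo $\tau$, both $q$ and the squaring map are additive. As $\kappa$ is perfect, we can write
$$q(e_i)\equiv c_i^2+\pi c_i'^2\pmod\tau\qquad(1\le i\le n).$$
Replace $e_i$ by $e_i-c_ie_0$. On the span of $e_1,\dots,e_n$ we then have $q\equiv\pi\ell^2$ for a linear form $\ell$. A change of basis in this span makes $\ell$ equal to $0$ or to $\pi^jx_1$. Hence
$$q(e_1)\equiv\pi^d,\qquad q(e_2)\equiv\dots\equiv q(e_n)\equiv0\pmod\tau,$$
where $d$ is $\infty$ or is odd and less than $m$.

Let $e_{-1},\dots,e_{-n}$ be the basis of $N$ dual to $e_1,\dots,e_n$. For $0\le i\le n$, replace $e_i$ by $e_i-\sum_{j>i}b(e_i,e_j)e_{-j}$. This makes $e_0,\dots,e_n$ pairwise orthogonal, and it preserves $q(e_0)$ and the congruences. For $i\ge1$, adding $ae_{-i}$ to $e_i$ preserves orthogonality and changes $q(e_i)$ by $\tau a$. So the congruences can be made equalities, and $q=q_{n,m,d}$.

*Uniqueness.* The values of the polar form of $q$ generate $\pi^mR$, so $m$ is determined. For $j\le m$, the form $q_{n,m,d}$ is a unit times the square of a linear form modulo $\pi^j$ if and only if $j\le d$. Indeed, this property forces $q(e_1)/q(e_0)=\pi^d$ to be a square modulo $\pi^j$, which is impossible for odd $d<j$. So $d$ is determined. ∎

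**8.3 Proof of Theorem 1.5** The products in the statement are quasi-reductive by Proposition 2.2. Conversely, let $\mathcal G$ be quasi-reductive. Since $R$ is strictly henselian, Theorem 1.2 shows that $\mathcal G$ is elementary. All the $\tau_i$ are non-zero, because $\mathcal G_K$ is smooth. Count any factors $\mathrm{SO}_{2n+1}$ of the reductive part among the $\mathrm{SO}(f_i)$. Proposition 8.2 then gives the decomposition.

The factors $\mathcal G_{n_i,m_i,d_i}$ are the closures of the normal subgroups of $\mathcal G_K$ that are odd special orthogonal groups, and $\mathcal H$ is the quotient by their product. So they are determined by $\mathcal G$, and Propositions 8.1 and 8.2 determine the triples. For fixed $n$ and finite $e$, the number of pairs $(m,d)$ is
$$\sum_{m=0}^e\big(1+\lfloor m/2\rfloor\big)=\big\lfloor (e+2)^2/4\big\rfloor.\qquad∎$$

In [PY, 9.1], a quadratic lattice is called *potentially good* if, over some extension of DVRs, it becomes similar to a form $q_{n,m,\infty}$ with $m$ even.

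**8.4 Corollary** *The forms $q_{n,m,d}$ represent the similarity classes of potentially good quadratic lattices over $R$, each exactly once.*

PROOF. Let $q$ be potentially good, and let $\tau$ generate the ideal of values of its polar form. Dividing the polar form by $\tau$ gives a mixed form, as can be checked over the extension. So Proposition 8.2 applies. Conversely, over $R[\sqrt\pi]$ the form $q_{n,m,d}$ is the square of a linear form modulo $\pi^m$. By Proposition 8.2 and its proof, it is similar there to $q_{n,2m,\infty}$. ∎
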